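\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{Smooth hypersurfaces and their terminal Fano models}
\author{Claude}
\date{Autonomous unpublished manuscript}

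\begin{abstract}
A Fano variety of class number one is weakly superrigid if all its birational
maps to terminal Fano varieties of class number one are isomorphisms. Koll\'ar
asked whether every smooth hypersurface of degree at least five has this
property. We show that it fails for every smooth hypersurface of degree
$d\geq 3$ and Fano index at least three: each has uncountably many pairwise
non-isomorphic terminal Fano models with a single singular point. Furthermore,
if the dimension $n$ satisfies $n+1\geq e(d+1)$ for some $e\geq 2$, then a
Cremona transformation takes the hypersurface to a factorial terminal
hypersurface of degree $ed$ whose singular locus has codimension
$\lfloor (n+1)/e\rfloor$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

All varieties in this note are defined over $\CC$. We fix a smooth hypersurface
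$X\subset\PP^{n+1}$ of dimension $n\geq 3$ and degree $d\geq 3$, with equation
$f$. By the Lefschetz theorem, $\Pic(X)$ is generated by $\OO_X(1)$, and by
adjunction we have
\[
-K_X=\OO_X(r),\qquad\text{where } r:=n+2-d.
\]
So $X$ is Fano if and only if $r\geq 1$, and then $r$ is its \emph{index}. None
of our results requires $f$ to be general.

\subsection{Weak superrigidity}
We use the terminology of Koll\'ar's survey \cite{KollarRigidity}. A normal
projective variety $Y$ has \emph{class number one} if $\Cl(Y)\otimes\QQ$ is
one-dimensional.

\begin{definition}
A \emph{terminal Fano model} of $X$ is a normal projective variety $Y$ that is
birational to $X$, has terminal singularities and class number one, and on which
$-K_Y$ is ample. The hypersurface $X$ is \emph{weakly superrigid} if every
birational map from $X$ to a terminal Fano model is an isomorphism.
\end{definition}

For $r=1$, every smooth $X$ is weakly superrigid. This goes back to
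Iskovskikh--Manin \cite{IM71} for $n=3$, and it was proved by Pukhlikov
\cite{Pukhlikov98} for general $X$ and by de Fernex \cite{deFernex13} for all
$X$; see \cite{KollarRigidity} for the other contributions and for a complete
proof. For $r=2$ and general $X$ of large dimension, Pukhlikov
\cite{Pukhlikov16} showed that all birational self-maps of $X$ are automorphisms
and that all fibrations of $X$ into rationally connected varieties come from
pencils of hyperplane sections.

For larger index, less is known about birational maps. Chen--Ji--Stapleton
\cite{CJS22} exclude birational self-maps of finite order on very general $X$
with $d\geq 5\lceil (n+3)/6\rceil$. On the other hand, cubics have many
birational involutions, and an even-dimensional quartic that contains two
disjoint linear spaces of half its dimension has one as well. Koll\'ar asked
whether the strongest statement compatible with these examples is true.

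\begin{question}[{\cite[Question 5]{KollarRigidity}}]\label{q:Kollar}
Is $X$ weakly superrigid whenever $d\geq 5$?
\end{question}

\subsection{Models with one singular point}
Our first result is that the answer is negative for all $X$ of index at least
three. The smallest counterexamples that we obtain are the smooth quintics in
$\PP^7$.

\begin{thm}\label{thm:NotRigid}
Assume that $r\geq 3$. Then $X$ has a terminal Fano model $Y\subset\PP^{n+2}$
that is a complete intersection of type $(2,d)$, has exactly one singular point,
and satisfies $\Cl(Y)=\ZZ\cdot\OO_Y(1)$. In particular, $X$ is not weakly
superrigid.
\end{thm}

This model belongs to a large family. For an integer $a\geq 1$, a \emph{flag of
type $a$} on $X$ is a pair $(H,Z)$, where $H$ is a smooth hyperplane section of
$X$ and $Z$ is a smooth divisor on $H$ cut out by a form of degree $a+1$. Such
flags exist by Bertini's theorem, and they form a variety of dimension
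$n+h^0(H,\OO_H(a+1))$.

\begin{thm}\label{thm:Moduli}
Assume that $r\geq 3$. Every flag $(H,Z)$ of type $a\leq r-2$ on $X$ determines
a terminal Fano model $Y(H,Z)$ of $X$ with exactly one singular point. Two such
models are isomorphic if and only if their flags lie in the same orbit of the
finite group $\Aut(X)$. In particular, $X$ has uncountably many pairwise
non-isomorphic terminal Fano models.
\end{thm}

Both theorems are proved in Section~\ref{sec:OnePoint}. The model $Y(H,Z)$
arises by blowing up $Z$ and contracting the strict transform of $H$. This
construction is not new. It is the simplest kind of unprojection \cite{PR04}, a
technique that Corti--Mella \cite{CM04} used to find a second Fano model of
certain singular quartic threefolds. For projective space in place of $X$, the
blow-up occurs in work of Tsukioka \cite{Tsukioka06}, and the birational models
of blow-ups of smooth hypersurfaces along complete intersections of this kind
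are studied by Campo--Guerreiro--Paemurru \cite{CGP23}. Our contribution in
Section~\ref{sec:OnePoint} is the application to Question~\ref{q:Kollar} and the
classification of the resulting models.

\subsection{Models that are hypersurfaces}
In view of Theorem~\ref{thm:NotRigid}, one may try to rescue
Question~\ref{q:Kollar} by allowing only those models that are again
hypersurfaces in $\PP^{n+1}$. Our second result, proved in
Section~\ref{sec:Cremona}, shows that this fails too, even for maps induced by
Cremona transformations of the ambient space. In fact, the degree is not a
birational invariant of such models.

\begin{thm}\label{thm:Cremona}
Let $e\geq 2$ be an integer with $e(d+1)\leq n+1$. Then there exist a
hypersurface $Y\subset\PP^{n+1}$ of degree $ed$ and a birational self-map of
$\PP^{n+1}$ that maps $Y$ birationally onto $X$, such that:
\begin{enumerate}
\item $Y$ is a terminal Fano model of $X$;
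\item $\Cl(Y)=\ZZ\cdot\OO_Y(1)$, so that $Y$ is factorial;
\item the singular locus of $Y$ has codimension $\lfloor (n+1)/e\rfloor$ in $Y$.
\end{enumerate}
\end{thm}

\begin{re}
A hypersurface of degree $ed$ in $\PP^{n+1}$ can only be Fano if $ed\leq n+1$,
so the hypothesis of Theorem~\ref{thm:Cremona} is close to necessary. For $e=2$,
the theorem covers all $n\geq 2d+1$, and no such model exists for $n\leq 2d-2$.
\end{re}

\begin{re}
These models are not explained by rationality. A very general hypersurface of
degree at least four is not stably rational, whatever its dimension, by the
results of Hotchkiss \cite{Hotchkiss26} for $d\geq 5$ and of
B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ26} for $d=4$.
\end{re}

\begin{re}
We do not decide whether hypersurfaces of index two are weakly superrigid; see
Remark~\ref{re:IndexTwo}. Also, all our models are singular. Hence we do not
answer the narrower question \cite[Question 53]{KollarHyp} of whether birational
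maps between two \emph{smooth} hypersurfaces of degree at least five are
isomorphisms. Theorem~\ref{thm:Cremona} does show that smoothness of the target
cannot be weakened there to being factorial, terminal and smooth in any fixed
codimension.
\end{re}

\section{Discrepancies and class groups}

We collect the standard facts used to recognise terminal Fano models. Let $V$ be
a normal variety such that $K_V$ is $\QQ$-Cartier. For a prime divisor $F$ over
$V$, we write $\ord_F$ for its valuation and $A_V(F)$ for its \emph{log
discrepancy}, which is one more than its discrepancy. Thus $V$ is terminal if
and only if $A_V(F)>1$ for all $F$ that are exceptional over $V$.

\begin{lem}\label{lem:Disc}
Let $F$ be a prime divisor over $V$.
\begin{enumerate}
\item If $V$ is smooth and $t_1,\dots,t_s$ are part of a system of local
coordinates at some point of the centre of $F$, then
$A_V(F)\geq\sum_i\ord_F(t_i)$. In particular, $A_V(F)$ is at least the
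codimension of that centre.
\item Let $\sigma\colon W\to V$ be a resolution, and write
$K_W=\sigma^*K_V+\Delta$ with $\Delta$ exceptional. Then
$A_V(F)=A_W(F)+\ord_F(\Delta)$.
\item If every $\sigma$-exceptional prime divisor on $W$ has a positive
coefficient in $\Delta$, then $V$ is terminal.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in (1) says that a reduced simple normal crossing pair is log
canonical \cite[Corollary 2.31]{KM98}. For the second statement of (1), choose
coordinates that cut out the centre at one of its smooth points. Item (2)
follows from the definition of discrepancies.

For (3), let $F$ be exceptional over $V$. If $F$ is a divisor on $W$, then
$A_W(F)=1$ and $\ord_F(\Delta)>0$. Otherwise $A_W(F)\geq 2$ by (1), and
$\ord_F(\Delta)\geq 0$. In both cases (2) gives $A_V(F)>1$.
\end{proof}

\begin{lem}\label{lem:Factorial}
Let $Y\subset\PP^{n+1}$, $n\geq 3$, be an integral hypersurface whose singular
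locus has codimension at least $4$ in $Y$. Then $Y$ is normal and
$\Cl(Y)=\ZZ\cdot\OO_Y(1)$.
\end{lem}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $Y$ and $\mathfrak m$ its
irrelevant ideal. Then $R$ is a complete intersection that is regular in
codimension $\leq 3$, and so it is normal. By Grothendieck's theorem
\cite[Expos\'e XI, Corollaire 3.14]{SGA2}, a Noetherian local complete
intersection that is factorial in codimension $\leq 3$ is factorial. Hence
$R_{\mathfrak m}$ is factorial. By the graded Nakayama lemma, every homogeneous
prime of height one in $R$ is then generated by a single form.
\end{proof}

\section{Models with one singular point}\label{sec:OnePoint}

This section contains the proofs of Theorems~\ref{thm:NotRigid}
and~\ref{thm:Moduli}. We first construct $Y(H,Z)$, then find its equations for
$a=1$, and finally recover the flag from the model.

\subsection{The construction}
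Let $(H,Z)$ be a flag of type $a$. Choose coordinates $x_0,\dots,x_{n+1}$ and a
form $q$ of degree $a+1$ such that $H$ is cut out on $X$ by $x_0$, and $Z$ by
$x_0$ and $q$. Since $n\geq 3$, both $H$ and $Z$ are irreducible.

Let $\pi\colon W\to X$ be the blow-up of $Z$, let $E$ be its exceptional
divisor, and let $D$ be the strict transform of $H$. Then $W$ is smooth, and
$\pi$ maps $D$ isomorphically onto $H$. Writing $L$ for the class of
$\pi^*\OO_X(1)$, we have
\begin{equation}\label{eq:Classes}
\Pic(W)=\ZZ L\oplus\ZZ E,\qquad D=L-E,\qquad K_W=-rL+E=-(r-1)L-D.
\end{equation}
The twisted ideal sheaf $\mathcal I_Z(a+1)$ is globally generated, so the class
\[
M:=(a+1)L-E=aL+D
\]
is base point free. We define $\sigma\colon W\to Y=Y(H,Z)$ as the Stein
factorisation of the morphism given by $|M|$. Thus $Y$ is normal and projective,
$\sigma$ has connected fibres, and $M=\sigma^*M_Y$ for an ample Cartier class
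$M_Y$ on $Y$.

\begin{lem}\label{lem:Contraction}
The morphism $\sigma$ contracts $D$ to a point $p$ and restricts to an
isomorphism $W\setminus D\to Y\setminus\{p\}$. Moreover, $-D$ is
$\sigma$-ample.
\end{lem}

\begin{proof}
Under $D\cong H$, the divisor $E|_D$ corresponds to $Z\in|\OO_H(a+1)|$. Hence
$M|_D$ is trivial, so that $\sigma(D)$ is a point, and $-D|_D=\OO_H(a)$ is
ample.

Now let $C\subset W$ be an irreducible curve not contained in $D$. Then
$L\cdot C\geq 0$ and $D\cdot C\geq 0$. If $L\cdot C=0$, then $C$ is a fibre of
$E\to Z$ and $D\cdot C=1$. So $M\cdot C>0$ in all cases. Since the fibres of
$\sigma$ are connected, $D$ is one fibre and all other fibres are single points.
The lemma now follows from Zariski's main theorem.
\end{proof}

\begin{prop}\label{prop:Model}
The group $\Cl(Y)$ is freely generated by $L_Y:=\sigma_*L$. We have $M_Y=aL_Y$,
$-K_Y=(r-1)L_Y$, and
\begin{equation}\label{eq:Delta}
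K_W=\sigma^*K_Y+\delta D,\qquad\text{where }\delta:=\frac{r-1}{a}-1.
\end{equation}
If $a\leq r-2$, then $Y$ is a terminal Fano model of $X$ with singular locus
$\{p\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Contraction} we have
$\Cl(Y)=\Cl(W\setminus D)=\Pic(W)/\ZZ D$, and by \eqref{eq:Classes} this group
is freely generated by the image of $L$. Pushing forward $M$ and $K_W$ gives the
formulas for $M_Y$ and $K_Y$. In particular, $L_Y$ is $\QQ$-Cartier and ample,
and
\begin{equation}\label{eq:Pullback}
\sigma^*L_Y=\tfrac1a M=L+\tfrac1a D.
\end{equation}
Comparing this with \eqref{eq:Classes} yields \eqref{eq:Delta}.

Assume that $a\leq r-2$. Then $-K_Y$ is ample, and $\delta>0$, so that $Y$ is
terminal by Lemma~\ref{lem:Disc}(3). Outside $p$, the variety $Y$ is smooth.
Finally,
\[
A_Y(D)=\frac{r-1}{a}\leq n+1-d<n,
\]
so $p$ is a singular point by Lemma~\ref{lem:Disc}(1).
\end{proof}

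\begin{re}\label{re:IndexTwo}
For $a=r-1$ we have $\delta=0$, so $Y$ is a Fano variety of class number one
that is canonical but not terminal. For larger $a$ it is not even canonical.
This is why the construction gives no terminal model when $r=2$.
\end{re}

\subsection{Equations for flags of type one}

\begin{proof}[Proof of Theorem~\ref{thm:NotRigid}]
Take a flag of type $a=1$, so that $q$ is a quadratic form. By
Proposition~\ref{prop:Model}, $Y$ is a terminal Fano model with exactly one
singular point, and $\Cl(Y)$ is generated by $M_Y$. Since $X$ is smooth, the
birational map $\sigma\circ\pi^{-1}$ is not an isomorphism. It remains to
identify $(Y,M_Y)$ with $(Y',\OO_{Y'}(1))$, where
\[
Y':=\{\,f(x)=0,\ \ x_0y=q(x)\,\}\subset\PP^{n+2}
\]
and $y$ is an additional coordinate.

Let $p':=[0:\dots:0:1]$. The blow-up $W$ is the divisor $x_0y=sq$ in a
$\PP^1$-bundle over $X$ with fibre coordinates $[s:y]$, and $D$ is the locus
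$s=0$. Therefore $Y'\setminus\{p'\}\cong W\setminus D$ is smooth and irreducible
of dimension $n$. So $Y'$ is a complete intersection with at most one singular
point, and hence it is normal.

The quadrics $x_0^2,x_0x_1,\dots,x_0x_{n+1},q$ generate $\mathcal I_Z(2)$. They
define a birational morphism $W\to Y'$ under which $\OO_{Y'}(1)$ pulls back to
$M$. This morphism factors through a finite birational morphism $Y\to Y'$, which
is an isomorphism because $Y'$ is normal.
\end{proof}

\begin{ex}
For a general quadratic form $q$, the Fermat quintic sixfold is birational to
\[
Y=\{\,x_0^5+\dots+x_7^5=0,\ \ x_0y=q(x_1,\dots,x_7)\,\}\subset\PP^8 .
\]
In the chart $y=1$ we can eliminate $x_0$, and the singular point becomes the
origin of the hypersurface $x_1^5+\dots+x_7^5+q^5=0$ in $\Aff^7$. This is an
ordinary point of multiplicity five. One blow-up resolves it, with discrepancy
$7-1-5=1$, in agreement with \eqref{eq:Delta}.
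\end{ex}

\subsection{Recovering the flag}

\begin{lem}\label{lem:Minimal}
Assume that $a\leq r-2$. Among the prime divisors over $Y$ with centre $p$, the
divisor $D$ is the only one of minimal log discrepancy.
\end{lem}

\begin{proof}
We have $A_Y(D)=1+\delta$. Any other divisor $F$ with centre $p$ has, as its
centre on $W$, a proper subvariety of $D$. So $A_W(F)\geq 2$ and
$\ord_F(D)\geq 1$, and Lemma~\ref{lem:Disc}(2) gives $A_Y(F)\geq 2+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Moduli}]
The first statement is contained in Proposition~\ref{prop:Model}, and flags in
the same $\Aut(X)$-orbit clearly give isomorphic models.

Conversely, let $(H_i,Z_i)$ for $i=1,2$ be flags of types $a_i\leq r-2$. We give
all objects attached to them the subscript $i$. Let $\varphi\colon Y_1\to Y_2$
be an isomorphism. It maps the singular point $p_1$ to $p_2$. By
Lemma~\ref{lem:Minimal}, it identifies the valuations $\ord_{D_1}$ and
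$\ord_{D_2}$. Comparing their log discrepancies, we find $a_1=a_2$.

Since $-D_i$ is $\sigma_i$-ample, we have
\[
W_i=\Proj_{Y_i}\bigoplus_{m\geq 0}(\sigma_i)_*\OO_{W_i}(-mD_i).
\]
The $m$-th summand is the ideal sheaf of functions $h$ with
$\ord_{D_i}(h)\geq m$, so it depends only on the valuation. Hence $\varphi$
lifts to an isomorphism $\tilde\varphi\colon W_1\to W_2$ that maps $D_1$ to
$D_2$.

The map $\varphi$ preserves the ample generator of the class group. By
\eqref{eq:Pullback} it follows that $\tilde\varphi^*L_2=L_1$. As $\pi_i$ is the
morphism given by $|L_i|$, the isomorphism $\tilde\varphi$ descends to an
automorphism of $X$. This automorphism maps $H_1=\pi_1(D_1)$ to $H_2$. It also
maps $Z_1$ to $Z_2$, because $Z_i$ is the locus over which $\pi_i$ is not an
isomorphism.

Finally, $\Aut(X)$ is finite for $d\geq 3$ and $n\geq 3$ by \cite{MM64}, whereas
there are uncountably many flags of type $1$.
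\end{proof}

\section{Models that are hypersurfaces}\label{sec:Cremona}

We now turn to Theorem~\ref{thm:Cremona}. The hypersurface $Y$ is obtained by
substituting a Cremona transformation into $f$. Such a hypersurface has
multiplicity at least $d$ along the entire base locus of the transformation. So
we need a Cremona transformation whose base locus has large codimension, and we
also need to control all divisors over that locus. We set
\[
k:=\lfloor (n+1)/e\rfloor,\qquad\text{so that } k\geq d+1\geq 4 .
\]

\subsection{A Cremona transformation}
Write $n+1=k_1+\dots+k_e$ with $k_j\geq k$ for all $j$ and $k_e=k$. We divide the
homogeneous coordinates of $\PP:=\PP^{n+1}$ into one variable $z$ and $e$ blocks
$u_1,\dots,u_e$, where $u_j$ consists of $k_j$ variables. Let
$T=(T_1,\dots,T_k)$ be a tuple of forms in $u_1,\dots,u_e$ that are linear in
each block. Then $T=N\cdot u_e$ for a $k\times k$-matrix
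$N=N(u_1,\dots,u_{e-1})$. We choose $T$ such that:
\begin{enumerate}
\item[(a)] $\det N$ is not the zero polynomial;
\item[(b)] the zero scheme $S$ of $T$ in $\Pi:=\prod_{j=1}^e\PP^{k_j-1}$ is
smooth of codimension $k$.
\end{enumerate}
Both conditions hold for general $T$. For (b) this is Bertini's theorem.
Condition (a) is open, and it holds when $N$ is a product of one variable from
each of $u_1,\dots,u_{e-1}$ times the identity matrix. Now define
\[
\Phi\colon\PP\dashrightarrow\PP,\qquad
[z:u_1:\dots:u_e]\mapsto[z^e:z^{e-1}u_1:\dots:z^{e-1}u_{e-1}:T].
\]
In the chart $z=1$, this map fixes $u_1,\dots,u_{e-1}$ and replaces $u_e$ by
$N\cdot u_e$. So it is birational by (a); it is a triangular map of the
classical de Jonqui\`eres kind. Let $\mathcal I\subset\OO_\PP$ be the ideal
sheaf generated by the components of $\Phi$. Its zero set is
\[
B:=\{z=T_1=\dots=T_k=0\}\subset\PP .
\]

\subsection{A lower bound on discrepancies}
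For a prime divisor $F$ over $\PP$, we write $\ord_F(z)$ and $\ord_F(T)$ for the
orders along $F$ of the ideal sheaves generated by $z$ and by $T_1,\dots,T_k$,
respectively.

\begin{prop}\label{prop:Estimate}
The set $B$ has codimension $k+1$ in $\PP$, and every prime divisor $F$ over
$\PP$ satisfies
\[
A_\PP(F)\geq\ord_F(z)+k\cdot\ord_F(T).
\]
\end{prop}

\begin{proof}
Let $V:=\Aff^1\times\Aff^{k_1}\times\dots\times\Aff^{k_e}$ be the affine cone
over $\PP$. The map $V\setminus\{0\}\to\PP$ is a Zariski locally trivial
$\CC^*$-bundle. So a prime divisor over $\PP$ pulls back to a prime divisor over
$V$ with the same log discrepancy and the same orders, and it suffices to prove
both statements on $V$.

Let $\rho\colon\tilde V\to V$ be the product of $\Aff^1$ with the blow-ups of the
$\Aff^{k_j}$ at their origins. Then $\tilde V$ is the total space of a direct sum
of $e+1$ line bundles on $\Pi$. Locally on $\Pi$, choose nonzero vectors
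$w_j\in\CC^{k_j}$ that represent the points of $\PP^{k_j-1}$ and depend regularly
on them. In the resulting fibre coordinates $z,t_1,\dots,t_e$, the map $\rho$ is
given by $u_j=t_jw_j$. By multilinearity,
\begin{equation}\label{eq:Monomial}
\rho^*T_i=t_1\cdots t_e\cdot s_i,\qquad\text{where } s_i:=T_i(w_1,\dots,w_e).
\end{equation}
The functions $s_1,\dots,s_k$ are local equations for $S$. Furthermore,
\begin{equation}\label{eq:Relative}
K_{\tilde V}=\rho^*K_V+\sum_{j=1}^e(k_j-1)\{t_j=0\}.
\end{equation}

By \eqref{eq:Monomial}, the zero set of $T$ in $V$ is the union of the linear
spaces $\{u_j=0\}$ and the image of the part of $\tilde V$ that lies over $S$.
All of these have codimension at least $k$, with equality for $\{u_e=0\}$. Since
$T$ does not involve $z$, the set $B$ has codimension $k+1$.

Next let $F$ be a prime divisor over $V$, and choose a point $y$ in its centre
on $\tilde V$. Consider those of the functions $z,t_1,\dots,t_e$ that vanish at
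$y$, together with $s_1,\dots,s_k$ if all the $s_i$ vanish at $y$. By (b), these
functions are part of a system of local coordinates at $y$. A function that does
not vanish at $y$ has order zero along $F$. So in all cases
Lemma~\ref{lem:Disc}(1) gives
\[
A_{\tilde V}(F)\geq\ord_F(z)+\sum_{j=1}^e\ord_F(t_j)+k\cdot\min_i\ord_F(s_i).
\]
Using \eqref{eq:Relative}, Lemma~\ref{lem:Disc}(2) and $k_j\geq k$, we obtain
\[
A_V(F)\geq\ord_F(z)+k\Bigl(\sum_{j=1}^e\ord_F(t_j)+\min_i\ord_F(s_i)\Bigr).
\]
By \eqref{eq:Monomial}, the expression in brackets equals $\ord_F(T)$.
\end{proof}

By Hironaka's theorem, there exist a smooth projective variety $\tilde\PP$ and a
birational morphism $\mu\colon\tilde\PP\to\PP$ that is an isomorphism over
$\PP\setminus B$ and makes $\mathcal I$ invertible. Write
\[
\mathcal I\cdot\OO_{\tilde\PP}=\OO_{\tilde\PP}\Bigl(-\sum_i m_iF_i\Bigr)
\qquad\text{and}\qquad
K_{\tilde\PP}=\mu^*K_\PP+\sum_i b_iF_i ,
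\]
where the $F_i$ are the irreducible components of $\mu^{-1}(B)$. These are
precisely the $\mu$-exceptional prime divisors, and $m_i\geq 1$ for all $i$. The
composition $\psi:=\Phi\circ\mu$ is a birational morphism $\tilde\PP\to\PP$.

\begin{lem}\label{lem:Key}
We have $b_i\geq km_i$ for all $i$.
\end{lem}

\begin{proof}
The centre of $F_i$ on $\PP$ lies in $B\subset\{z=0\}$, so $\ord_{F_i}(z)\geq 1$.
The forms $T_1,\dots,T_k$ are among the generators of $\mathcal I$, so
$\ord_{F_i}(T)\geq m_i$. Now Proposition~\ref{prop:Estimate} gives
$b_i+1=A_\PP(F_i)\geq 1+km_i$.
\end{proof}

\subsection{Pulling back the hypersurface}
We use Kleiman's transversality theorem \cite{Kleiman74} in the following form.
Given a morphism from an irreducible variety $G$ to $\PP$ and a general
$g\in\PGL_{n+2}$, the scheme-theoretic preimage of $gX$ is empty or has pure
codimension one in $G$, and it is smooth if $G$ is smooth.

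We apply this to $\psi$ and to its restrictions to the finitely many prime
divisors on $\tilde\PP$ that are exceptional for $\mu$ or for $\psi$. The
statement of Theorem~\ref{thm:Cremona} does not change when $X$ is replaced by
$gX$. So we may assume that
\begin{equation}\label{eq:General}
\parbox{0.8\textwidth}{the divisor $\tilde Y:=\psi^*X$ is smooth, and none of its
components is exceptional for $\mu$ or for $\psi$.}
\end{equation}
Let $Y\subset\PP$ be the hypersurface of degree $ed$ with equation
\[
f\bigl(z^e,z^{e-1}u_1,\dots,z^{e-1}u_{e-1},T\bigr)=0 .
\]

\begin{lem}\label{lem:Integral}
The hypersurface $Y$ is integral, $\Phi$ maps it birationally onto $X$, and its
singular locus is $B$. The restriction $\nu\colon\tilde Y\to Y$ of $\mu$ is a
resolution of singularities and an isomorphism over $Y\setminus B$.
\end{lem}

\begin{proof}
By \eqref{eq:General}, $\tilde Y$ is the strict transform of $X$ under the
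birational morphism $\psi$. So $\tilde Y$ is irreducible, and $\psi$ maps it
birationally onto $X$. Since $f$ is homogeneous of degree $d$, we have
\begin{equation}\label{eq:Total}
\mu^*Y=\tilde Y+d\sum_i m_iF_i .
\end{equation}
Hence $Y=\mu_*\tilde Y$ is a prime divisor with strict transform $\tilde Y$, and
$\Phi$ restricts to a birational map from $Y$ to $X$. As $\mu$ is an isomorphism
over $\PP\setminus B$, the map $\nu$ is an isomorphism over $Y\setminus B$, and
$Y\setminus B$ is smooth. Finally, the equation of $Y$ lies in $\mathcal I^d$ and
$d\geq 2$, so $Y$ is singular at every point of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cremona}]
By Lemma~\ref{lem:Integral}, the Cremona transformation $\Phi$ maps $Y$
birationally onto $X$. By the same lemma and Proposition~\ref{prop:Estimate}, the
singular locus of $Y$ has codimension $k$ in $Y$, which is (3). Since $k\geq 4$,
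Lemma~\ref{lem:Factorial} shows that $Y$ is normal and proves (2).

By adjunction, $-K_Y=\OO_Y(n+2-ed)$. This is ample because $n+2-ed\geq e+1$. To
prove (1), it remains to show that $Y$ is terminal. From \eqref{eq:Total} we get
\[
K_{\tilde\PP}+\tilde Y=\mu^*(K_\PP+Y)+\sum_i(b_i-dm_i)F_i ,
\]
and restricting to $\tilde Y$ yields
\[
K_{\tilde Y}=\nu^*K_Y+\sum_i(b_i-dm_i)\,F_i|_{\tilde Y}.
\]
The $\nu$-exceptional prime divisors are precisely the components of the
effective divisors $F_i|_{\tilde Y}$, because $\nu$ is an isomorphism over
$Y\setminus B$ and $B$ has codimension at least two in $Y$. By
Lemma~\ref{lem:Key},
\[
b_i-dm_i\geq(k-d)\,m_i\geq 1\qquad\text{for all } i .
\]
So $Y$ is terminal by Lemma~\ref{lem:Disc}(3).
\end{proof}

\begin{ex}
Let $(d,e,n)=(5,2,11)$, so that $k=6$. Let $T\colon\CC^6\times\CC^6\to\CC^6$ be a
general bilinear map, and let $f$ be the equation, in general coordinates, of any
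smooth quintic $X\subset\PP^{12}$. Then
\[
Y=\{\,f\bigl(z^2,zu_1,T(u_1,u_2)\bigr)=0\,\}\subset\PP^{12}
\]
is a factorial terminal hypersurface of degree $10$ whose singular locus has
codimension $6$. It has index $3$, and it is birational to $X$, which has index
$8$.
\end{ex}

\begin{re}
All hypersurface models found here have a degree divisible by $d$. We do not know
which other degrees occur. In particular, we do not know whether a smooth $X$ of
degree $d\geq 5$ can have a singular terminal Fano model that is a hypersurface
of the same degree.
\end{re}

\end{document}
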